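\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short proof of the disparity theorem]{A short proof of the disparity theorem for quadratic twists of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Morgan's formula for the proportion of quadratic twists of a principally polarised abelian variety whose $2$-Selmer rank is even. The change in parity under a twist is obtained from one cocycle identity for the Weil pairing on the $4$-torsion, which takes the place of the Poonen--Rains theory of quadratic forms. In the generic case, equidistribution then follows by exhibiting a character, ramified at three primes, which reverses the parity of every twist. We also recover Morgan's theorem on abstract twisting data for all primes $p$.
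\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give a short proof of Morgan's theorem describing how often a quadratic twist of a principally polarised abelian variety has even $2$-Selmer rank.

Let $A$ be a principally polarised abelian variety over a number field $K$. If $F$ is $K$ or one of its completions, let $\cC(F)$ be the group of continuous characters $\Gal(\bar F/F)\to\{\pm1\}$. For $X>0$, the characters unramified at every prime of norm at least $X$ form a finite subgroup $\cC(K,X)$ of $\cC(K)$. Writing $A^\chi$ for the twist of $A$ by $\chi$, put
\[
s(\chi)=\dim_{\F_2}\Sel^2(A^\chi/K)
\qquad\text{and}\qquad
\rho(X)=\frac{|\{\chi\in\cC(K,X): s(\chi)\text{ is even}\}|}{|\cC(K,X)|}.
\]
Let $\Sigma$ be the set of places which are archimedean, lie over $2$, or are of bad reduction for $A$. For a place $v$ and a character $\chi\in\cC(K_v)$ cutting out the extension $L/K_v$, put
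\[
h_v(\chi)=\dim_{\F_2}A(K_v)/N_{L/K_v}A(L).
\]

\begin{theorem}[{Morgan \cite[Theorems 1.1 and 10.13]{Mor}}]\label{main}
For $\sigma\in\Gal(K(A[2])/K)$ set $\epsilon(\sigma)=(-1)^{\dim A[2]^\sigma}$.
\begin{itemize}
\item[(i)] Suppose that $\epsilon$ is a homomorphism, and let $K(\sqrt\Delta)$ be the field it cuts out. Then for $X$ sufficiently large,
\[
\rho(X)=\frac{1+(-1)^{s(\one)}\prod_{v\in\Sigma}\delta_v}{2},
\qquad\text{where}\quad
\delta_v=\frac1{|\cC(K_v)|}\sum_{\chi\in\cC(K_v)}\chi(\Delta)(-1)^{h_v(\chi)}.
\]
\item[(ii)] Suppose that $\epsilon$ is not a homomorphism. Then $\rho(X)=1/2$ for $X$ sufficiently large.
\end{itemize}
(Here $\one$ is the trivial character, and $\chi(\Delta)$ is defined by means of the local Artin map.)
\end{theorem}

For elliptic curves Theorem \ref{main} is due to Klagsbrun--Mazur--Rubin \cite[Theorem A]{KMR}, and Yu \cite{Yu} extended it to Jacobians of hyperelliptic curves of odd degree. The proof in \cite{Mor} has two stages. The first generalises a formula of Kramer \cite[Theorem 1]{Kra} by showing that
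\begin{equation}\label{kramer}
s(\chi)-s(\one)\equiv\sum_v h_v(\chi_v)\pmod 2.
\end{equation}
It relies on the theorems of Poonen--Rains \cite[Section 4]{PR} that Mumford's theta group defines a quadratic form on $H^1(K_v,A[2])$ and that the Kummer image is Lagrangian for this form, and on a comparison of line bundles and theta groups for $A$ and $A^\chi$. The second stage is a count of characters. In Case (ii) this uses a further application of Poitou--Tate duality, an enlargement of $\Sigma$, and the evaluation of local symbols on a normalised family of global characters \cite[Sections 8--9]{Mor}.

Morgan--Smith \cite[Section 5]{MS} have since constructed theta groups algebraically, for Galois modules with an alternating structure. Smith \cite{Smi} treats parity for twists of such modules and, under further hypotheses, finds the full distribution of Selmer ranks. The quadratic forms and their invariance under twist are also the basis of the recent variant of \eqref{kramer} given by Bartel--Morgan \cite[Section 2]{BM}.

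We keep the two stages and shorten each. To prove \eqref{kramer} one needs a certain pairing to be alternating. We deduce this from a three-line calculation in a finite group built from $A[4]$ (Proposition \ref{reciprocity}). The group is a version of the algebraic theta group of Morgan--Smith, and we claim no novelty for it. The simplification is that its multiplication law is all we use. We do not have to show that its connecting map is a quadratic form, study that map separately on Kummer images, or compare the group with one attached to $A^\chi$ or to a line bundle.

For Case (ii) we prove the following statement, which leaves nothing to count.

\begin{proposition}\label{switch}
If $\epsilon$ is not a homomorphism then there is a character $\chi_0\in\cC(K)$, ramified at exactly three primes, such that $s(\chi\chi_0)\not\equiv s(\chi)\pmod 2$ for every $\chi\in\cC(K)$.
\end{proposition}

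The three primes correspond to elements $\sigma$, $\tau$, $(\sigma\tau)^{-1}$ with $\epsilon(\sigma\tau)\neq\epsilon(\sigma)\epsilon(\tau)$. Such elements also occur at the end of Morgan's argument. By lifting them to a ray class field, a device used by Mazur--Rubin \cite{MR10} to construct twists of elliptic curves, we dispense with the rest of \cite[Sections 8--9]{Mor}.

The remaining steps (Lemmas \ref{norm} and \ref{linear}, and the averaging in Case (i)) are known, and we include proofs. We do not consider the further results of \cite{Mor} on $2^\infty$-Selmer ranks and Shafarevich--Tate groups.

\subsection*{Layout of the paper}
In \S2 we state the duality theorems we use and describe the local conditions. We prove \eqref{kramer} in \S3 and Theorem \ref{main} in \S4. In \S5, which is not needed for Theorem \ref{main}, we show that the same approach gives the abstract result \cite[Theorem 1.5]{Mor} for every prime $p$.

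\subsection*{Notation}
We write $G_F=\Gal(\bar F/F)$. A subscript $v$ on a global character or cohomology class denotes restriction to $G_{K_v}$, and $\inv_v$ is the invariant map on the Brauer group of $K_v$. The maximal extension of $K$ unramified outside a set of places $S$ is $K_S$. Since $K(A[2])\subseteq K_\Sigma$ and $\epsilon$ is a class function, $\epsilon(\Frob_v)$ is defined for every $v\notin\Sigma$.

For $\chi\in\cC(F)$ we identify $A^\chi(\bar F)$ with $A(\bar F)$, with $\sigma\in G_F$ acting by $P\mapsto\chi(\sigma)\sigma P$. Thus $A^\chi[2]=A[2]$ as $G_F$-modules. As $[-1]$ preserves the polarisation of $A$, the twist $A^\chi$ is principally polarised and has the same Weil pairings $e_n$ as $A$.

\section{Duality and local conditions}

In this section we collect the standard facts needed later.

\subsection{Duality}
Let $T$ be a finite Galois module with a perfect, alternating, equivariant pairing to the roots of unity. Cup product followed by $\inv_v$ gives the local Tate pairing $\langle\ ,\ \rangle_v$ on $H^1(K_v,T)$, which is symmetric and perfect \cite[I.2.3, I.2.13]{Mil}. We call a subgroup \emph{self-dual} if it equals its orthogonal complement. Besides class field theory and the Chebotarev density theorem, we use the following.

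\begin{theorem}\label{duality}
Let $B/K_v$ be a principally polarised abelian variety.
\begin{itemize}
\item[(i)] For every $n$, the image of the Kummer map $B(K_v)\to H^1(K_v,B[n])$ is self-dual.
\item[(ii)] If $v\nmid2\infty$ and $B$ has good reduction, then for $n=2$ this image is the group $H^1_{\ur}(K_v,B[2])$ of unramified classes.
\item[(iii)] Let $T$ be a $G_K$-module as above, and let $S$ be a finite set of places including those which are archimedean, divide $|T|$, or ramify in $T$. Then the image of $H^1(K_S/K,T)$ in $\bigoplus_{v\in S}H^1(K_v,T)$ is self-dual for the sum of the local Tate pairings.
\end{itemize}
\end{theorem}

\begin{proof}
For (i), which is Tate's local duality for abelian varieties, see \cite[I.3.4, I.3.7]{Mil}. For (ii) see \cite[Proposition 4.12]{PR}. Part (iii) is Poitou--Tate duality \cite[I.4.10]{Mil}.
\end{proof}

\subsection{Kummer images and the local norm map}
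For $\chi\in\cC(K_v)$ let $\alpha_v(\chi)$ be the Kummer image of $A^\chi(K_v)$ in $H^1(K_v,A[2])$. Equivalently, it is the kernel of the map to $H^1(K_v,A^\chi)$. For $\chi\in\cC(K)$ we then have
\begin{equation}\label{selmer}
\Sel^2(A^\chi/K)=\{z\in H^1(K,A[2]) : z_v\in\alpha_v(\chi_v)\text{ for all }v\}.
\end{equation}
The next lemma goes back to \cite[Proposition 7]{Kra}; see also \cite[Section 5]{MR07}.

\begin{lemma}\label{norm}
Let $\chi\in\cC(K_v)$.
\begin{itemize}
\item[(i)] We have $h_v(\chi)=\dim\alpha_v(\one)/(\alpha_v(\one)\cap\alpha_v(\chi))$.
\item[(ii)] If $v\notin\Sigma$ and $\chi$ is unramified then $\alpha_v(\chi)=H^1_{\ur}(K_v,A[2])$ and $h_v(\chi)=0$.
\item[(iii)] If $v\notin\Sigma$ and $\chi$ is ramified then $h_v(\chi)=\dim A[2]^{\Frob_v}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). We may assume that $\chi$ cuts out a quadratic extension $L$. Let $P\in A(K_v)$ and choose $Q$ with $2Q=P$. The Kummer class of $P$ lies in $\alpha_v(\chi)$ if and only if some $Q'\in A(\bar K_v)$ satisfies
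\[
\sigma Q-Q=\chi(\sigma)\sigma Q'-Q'\qquad\text{for all }\sigma\in G_{K_v}.
\]
In terms of $R=Q-Q'$, this equation reads $\sigma R=R$ when $\chi(\sigma)=1$, and $P=R+\sigma R$ when $\chi(\sigma)=-1$. So $Q'$ exists if and only if $P\in N_{L/K_v}A(L)$.

(ii). Both $A$ and $A^\chi$ have good reduction, so Theorem \ref{duality}(ii) and part (i) apply.

(iii). Let $\tilde A/k$ be the reduction of $A$. The map $A(K_v)\to\tilde A(k)$ is surjective with $2$-divisible kernel, so $A(K_v)/2A(K_v)\cong\tilde A(k)/2\tilde A(k)$. Since $L/K_v$ is ramified, a point of $A(L)$ and its conjugate reduce to the same point of $\tilde A(k)$. Hence every norm lies in $2A(K_v)$, and conversely every point of $2A(K_v)$ is a norm. Therefore
\[
h_v(\chi)=\dim\tilde A(k)/2\tilde A(k)=\dim\tilde A(k)[2]=\dim A[2]^{\Frob_v}.\qedhere
\]
\end{proof}

\section{The change in parity under quadratic twist}

The aim of this section is to prove \eqref{kramer}.

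\subsection{A reciprocity law}
Recall that $e_4$ is alternating, is trivial on $A[2]\times A[2]$, and satisfies $e_4(a,b)^2=e_2(2a,2b)$. Make $\bmu_4\times A[4]$ into a group by the rule
\[
(\zeta,a)(\zeta',b)=(\zeta\zeta'e_4(a,b),\,a+b).
\]
Then $G_K$ acts coordinatewise by automorphisms, and the commutator of $(\zeta,a)$ and $(\zeta',b)$ is $e_2(2a,2b)$. It follows that $\{1\}\times A[2]$ is a central $G_K$-stable subgroup. Let $H$ be the quotient (cf.\ \cite[Section 5]{MS}), and let $[a]\in H$ be the class of $(1,a)$. We have
\begin{equation}\label{rules}
[a][b]=e_4(a,b)[a+b],\qquad [a][b]=e_2(2a,2b)[b][a],\qquad [-a]=[a],
\end{equation}
the last because $[-a][2a]=[a]$ and $[2a]=1$. The map $(\zeta,a)\mapsto2a$ gives a central extension
\[
1\longrightarrow\bmu_4\longrightarrow H\longrightarrow A[2]\longrightarrow0.
\]
As for any central extension \cite[I.5.7]{Ser}, there are connecting maps $\partial:H^1(F,A[2])\to H^2(F,\bmu_4)$ for $F=K$ and $F=K_v$, compatible with restriction. If $g:G_F\to H$ is any continuous lift of any cocycle representing $z$, then $\partial z$ is the class of $(\sigma,\tau)\mapsto g_\sigma\,\sigma(g_\tau)\,g_{\sigma\tau}^{-1}$.

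\begin{proposition}\label{reciprocity}
Let $\chi\in\cC(K)$ and $z\in H^1(K,A[2])$. Suppose that for every place $v$ we have $z_v=x_v+y_v$ with $x_v\in\alpha_v(\one)$ and $y_v\in\alpha_v(\chi_v)$. Then $\sum_v\langle x_v,y_v\rangle_v=0$.
\end{proposition}

\begin{proof}
Fix $v$, and choose points of $A(K_v)$ and $A^\chi(K_v)$ with Kummer classes $x_v$ and $y_v$. Dividing these points by $4$ gives Kummer cocycles $\xi:G_{K_v}\to A[4]$ and $\eta:G_{K_v}\to A^\chi[4]$ such that $2\xi$ and $2\eta$ represent $x_v$ and $y_v$. They satisfy
\[
\xi_{\sigma\tau}=\xi_\sigma+\sigma\xi_\tau,\qquad
\eta_{\sigma\tau}=\eta_\sigma+\chi(\sigma)\sigma\eta_\tau.
\]
The cochain $g_\sigma=[\xi_\sigma][\eta_\sigma]$ lifts $2\xi+2\eta$, which represents $z_v$. Applying the three rules \eqref{rules}, from last to first, we find
\begin{align*}
g_\sigma\,\sigma(g_\tau)
&=[\xi_\sigma]\,[\eta_\sigma]\,[\sigma\xi_\tau]\,[\chi(\sigma)\sigma\eta_\tau]\\
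&=e_2(2\eta_\sigma,2\sigma\xi_\tau)\,[\xi_\sigma]\,[\sigma\xi_\tau]\,[\eta_\sigma]\,[\chi(\sigma)\sigma\eta_\tau]\\
&=e_2(2\eta_\sigma,2\sigma\xi_\tau)\;e_4(\xi_\sigma,\sigma\xi_\tau)\;e_4(\eta_\sigma,\chi(\sigma)\sigma\eta_\tau)\;g_{\sigma\tau}.
\end{align*}
The three scalars are the values at $(\sigma,\tau)$ of the cup products $2\eta\cup2\xi$, $\xi\cup\xi$ and $\eta\cup\eta$, formed for $A[2]$, $A[4]$ and $A^\chi[4]$ respectively. The last two have invariant zero, by Theorem \ref{duality}(i) with $n=4$. Hence $\inv_v(\partial z)_v=\langle y_v,x_v\rangle_v=\langle x_v,y_v\rangle_v$. The result follows, since the local invariants of a global Brauer class sum to zero.
\end{proof}

\subsection{Comparing the two Selmer groups}
The following is the argument of \cite[Lemma 2.3 and Proposition 2.4]{KMR}, which is adapted from \cite[Proposition 1.3]{MR07}. We state it so that no quadratic form is required.

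\begin{lemma}\label{linear}
Let $U$, $U'$ and $Z$ be self-dual subspaces of a finite dimensional vector space $V$ with a non-degenerate symmetric pairing. Suppose that $\langle x,y\rangle=0$ whenever $x\in U$, $y\in U'$ and $x+y\in Z$. Then
\[
\dim(U\cap Z)+\dim(U'\cap Z)\equiv\dim U/(U\cap U')\pmod2.
\]
\end{lemma}

\begin{proof}
Put $W=(U+U')\cap Z$, so that $W^\perp=(U\cap U')+Z$. Given $z,z'\in W$, write $z=x+y$ with $x\in U$ and $y\in U'$, and set $\beta(z,z')=\langle x,z'\rangle$. As $x$ is determined modulo $U\cap U'\subseteq W^\perp$, this defines a bilinear form on $W$. It is alternating because $\beta(z,z)=\langle x,y\rangle=0$.

An element $z$ is in the kernel of $\beta$ if and only if $x\in(U\cap U')+Z$, that is, if and only if $x$ can be chosen in $Z$. So the kernel is $(U\cap Z)+(U'\cap Z)$. With $t=\dim(U\cap U'\cap Z)$, and using $\dim U=\dim Z=\frac12\dim V$, we obtain
\begin{align*}
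\dim\ker\beta&=\dim(U\cap Z)+\dim(U'\cap Z)-t,\\
\dim W&=\dim V-\dim W^\perp=\dim U/(U\cap U')+t.
\end{align*}
The difference of these two numbers is the rank of an alternating form, so is even.
\end{proof}

For $\chi\in\cC(K)$ define
\[
w(\chi)=\prod_{v\notin\Sigma,\ \chi_v\text{ ramified}}\epsilon(\Frob_v).
\]

\begin{theorem}\label{parity}
The congruence \eqref{kramer} holds for every $\chi\in\cC(K)$. Equivalently,
\begin{equation}\label{sign}
(-1)^{s(\chi)}=(-1)^{s(\one)}\,w(\chi)\prod_{v\in\Sigma}(-1)^{h_v(\chi_v)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $S$ consist of $\Sigma$ and the primes at which $\chi$ ramifies. In $V=\bigoplus_{v\in S}H^1(K_v,A[2])$ take $U=\bigoplus_{v\in S}\alpha_v(\one)$ and $U'=\bigoplus_{v\in S}\alpha_v(\chi_v)$, and let $Z$ be the image of $H^1(K_S/K,A[2])$. All three are self-dual by Theorem \ref{duality}.

Outside $S$, both local conditions are the unramified one by Lemma \ref{norm}(ii). So Proposition \ref{reciprocity}, with $x_v=z_v$ and $y_v=0$ for $v\notin S$, gives the hypothesis of Lemma \ref{linear}. Moreover, the Selmer groups of $A$ and $A^\chi$ are the preimages of $U$ and $U'$ in $H^1(K_S/K,A[2])$. Thus
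\[
s(\chi)-s(\one)=\dim(U'\cap Z)-\dim(U\cap Z)\equiv\dim U/(U\cap U')\pmod 2.
\]
Both \eqref{kramer} and \eqref{sign} now follow from Lemma \ref{norm}.
\end{proof}

\section{Disparity in Selmer ranks: proof of the main theorem}\label{count}

We now average \eqref{sign} over $\cC(K,X)$. Each element of $\cC(K)$ is the character $\chi_d$ of $K(\sqrt d)/K$ for some $d\in K^\times$, and $\chi_d$ ramifies at $v\notin\Sigma$ exactly when $\ord_v(d)$ is odd. Hence
\begin{equation}\label{w}
w(\chi_d)=\prod_{v\notin\Sigma}\epsilon(\Frob_v)^{\ord_v(d)}.
\end{equation}
In particular, $w$ is a homomorphism.

\subsection{The case where $\epsilon$ is a homomorphism}
Here we argue as in \cite[Section 7]{KMR} and \cite[Section 7]{Mor}.

\begin{proof}[Proof of Theorem \ref{main}(i)]
For $v\notin\Sigma$ the extension $K_v(\sqrt\Delta)/K_v$ is unramified, so the factor at $v$ in \eqref{w} is the Hilbert symbol $(d,\Delta)_v=(\chi_d)_v(\Delta)$. By the product formula, $w(\chi)=\prod_{v\in\Sigma}\chi_v(\Delta)$ for all $\chi$, and \eqref{sign} becomes
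\[
(-1)^{s(\chi)}=(-1)^{s(\one)}\prod_{v\in\Sigma}\chi_v(\Delta)(-1)^{h_v(\chi_v)}.
\]
By weak approximation $\cC(K)$ surjects onto the finite group $\prod_{v\in\Sigma}\cC(K_v)$. For large $X$ so does the subgroup $\cC(K,X)$, with fibres of equal size. Averaging over $\cC(K,X)$ therefore gives $2\rho(X)-1=(-1)^{s(\one)}\prod_{v\in\Sigma}\delta_v$.
\end{proof}

\subsection{The case where $\epsilon$ is not a homomorphism}
It remains to construct $\chi_0$.

\begin{proof}[Proof of Proposition \ref{switch} and Theorem \ref{main}(ii)]
Let $\fm$ be the modulus given by $8$ times the product of the finite and real places in $\Sigma$. By Hensel's lemma, any $d\in K^\times$ with $d\equiv1\pmod{\fm}$ is a square in $K_v$ for all $v\in\Sigma$. Let $M$ be the compositum of $K(A[2])$ and the ray class field modulo $\fm$, and view $\epsilon$ as a class function on $\Gal(M/K)$. It is not a homomorphism, and $\epsilon(\sigma^{-1})=\epsilon(\sigma)$. So there are $\sigma_1,\sigma_2,\sigma_3\in\Gal(M/K)$ with
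\[
\sigma_1\sigma_2\sigma_3=1\qquad\text{and}\qquad\epsilon(\sigma_1)\epsilon(\sigma_2)\epsilon(\sigma_3)=-1.
\]
By the Chebotarev density theorem, choose distinct primes $\fp_1,\fp_2,\fp_3\notin\Sigma$ with $\Frob_{\fp_i}$ conjugate to $\sigma_i$. The ideal $\fp_1\fp_2\fp_3$ has trivial Artin symbol in the ray class field, so it has a generator $d\equiv1\pmod{\fm}$.

The character $\chi_0=\chi_d$ is trivial at every place of $\Sigma$ and ramified exactly at the $\fp_i$, and $w(\chi_0)=-1$. Since $w$ is a homomorphism, \eqref{sign} shows that $s(\chi\chi_0)$ and $s(\chi)$ have opposite parities for all $\chi$. Once $X$ exceeds the norms of the $\fp_i$, multiplication by $\chi_0$ permutes $\cC(K,X)$, and so $\rho(X)=1/2$.
\end{proof}

\section{Disparity in Selmer ranks: general twisting data}

In this section $p$ is any prime, and $\cC(F)$ and $\cC(K,X)$ consist of characters with values in $\bmu_p$. Let $T\neq0$ be a finite $\F_p[G_K]$-module with a perfect, alternating, equivariant pairing to $\bmu_p$. Let $\Sigma$ be a finite set of places including those which are archimedean, lie over $p$, or ramify in $T$. Suppose that we are given:
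\begin{itemize}
\item[(a)] quadratic forms $q_v:H^1(K_v,T)\to\mathbb{Q}/\mathbb{Z}$ with $q_v(x+y)-q_v(x)-q_v(y)=\langle x,y\rangle_v$, such that $\sum_vq_v(z_v)=0$ for all $z\in H^1(K,T)$;
\item[(b)] for each $v$ and each $\chi\in\cC(K_v)$, a self-dual subspace $\alpha_v(\chi)$ on which $q_v$ vanishes. For $v\notin\Sigma$ it must equal $H^1_{\ur}(K_v,T)$ if $\chi$ is unramified, and meet $H^1_{\ur}(K_v,T)$ trivially otherwise.
\end{itemize}
A global metabolic structure with twisting data, in the sense of \cite[Section 6]{Mor}, supplies (a) and (b). Let $s(\chi)$ be the $\F_p$-dimension of the group defined as in \eqref{selmer}. Define $\rho$, $\epsilon$ and $w$ as before with $T$ in place of $A[2]$, and define $h_v$ by the formula in Lemma \ref{norm}(i).

\begin{theorem}[{Morgan \cite[Theorem 1.5]{Mor}}]
For $p=2$, Theorem \ref{main} holds in this setting. For odd $p$:
\begin{itemize}
\item[(i)] if $\epsilon$ is trivial on $\Gal(K(T)/K(\bmu_p))$, then the conclusion of Theorem \ref{main}(i) holds with the factors $\chi(\Delta)$ omitted;
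\item[(ii)] otherwise, $\rho(X)\to1/2$ as $X\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
The conclusion of Proposition \ref{reciprocity} is now immediate, as $\langle x_v,y_v\rangle_v=q_v(z_v)$. Lemma \ref{norm} holds because $H^1_{\ur}(K_v,T)\cong T/(\Frob_v-1)T$ for $v\notin\Sigma$. So the proof of Theorem \ref{parity} gives \eqref{sign}, and for $p=2$ the arguments of \S\ref{count} apply unchanged.

Let $p$ be odd. A character can ramify at $v\notin\Sigma$ only if $\bmu_p\subseteq K_v$, so in Case (i) we have $w=1$. We then average as before, the map $\cC(K)\to\prod_{v\in\Sigma}\cC(K_v)$ being surjective by the Grunwald--Wang theorem \cite[Theorem 9.2.3]{NSW}.

In Case (ii), choose a finite set $S\supseteq\Sigma$ such that the ring of $S$-integers has trivial class group, and let $E$ be its unit group. The idele class group is then
\[
\Big(\prod_{v\in S}K_v^\times\times\prod_{v\notin S}\mathcal O_v^\times\Big)\Big/E.
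\]
By the Chebotarev density theorem there are infinitely many $v\notin S$ with $\bmu_p\subseteq K_v$ and $\epsilon(\Frob_v)=-1$. For each, choose a generator $\theta_v$ of the group $\mathrm{Hom}(\mathcal O_v^\times,\bmu_p)$, which has order $p$. Since $E$ is finitely generated, infinitely many $\theta_v$ have the same restriction to $E$. Choose $m$ disjoint triples of such primes, and consider the products $\prod_v\theta_v^{a_v}$ over these $3m$ primes in which the exponents $a_v\in\F_p$ sum to zero on each triple. They are trivial on $E$. By class field theory they form a subgroup $D$ of $\cC(K)$, whose elements are trivial at the places of $S$ and unramified away from the triples.

Take $X$ so large that $D\subseteq\cC(K,X)$, and let $\chi$ run over a coset of $D$. At the chosen primes write $\chi|_{\mathcal O_v^\times}=\theta_v^{b_v}$. The vectors $(b_v)\in\F_p^3$ attached to the triples run uniformly and independently over planes of the form $b_1+b_2+b_3=c$. By \eqref{sign}, the parity of $s(\chi)$ differs by a constant from that of the number of non-zero $b_v$. Both parities occur on each plane: take $(0,0,0)$ and $(1,1,-2)$ if $c=0$, and $(c,0,0)$ and $(2c,-c,0)$ if $c\neq0$. So the mean of $(-1)^{s(\chi)}$ over the coset has absolute value at most $(1-2/p^2)^m$. The same bound holds for $|2\rho(X)-1|$, and $m$ was arbitrary.
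\end{proof}

\end{document}
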